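\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Biranks of States with\\ Positive Partial Transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a pair $(r,s)$, $r\le s$, is the birank of a PPT state with
local ranks $m\le n$ if and only if $n\le r$, $s\le mn$ and
$s-r\le(r-m)(r-n)$. Every such pair is realized by a separable state, and we
determine which of them are realized by entangled states. We also find all
inertias of partial transposes of states and of entanglement witnesses.
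This answers, in all dimensions, questions stated in \cite{KO} and \cite{SCZ}.
\end{abstract}

\section{Introduction}

Let $\rho$ be a \emph{state} on $X\otimes Y$, where $X=\C^m$ and $Y=\C^n$.
By this we mean a nonzero positive semidefinite matrix, with no condition on
the trace. The ranks of its two partial traces are its \emph{local ranks}.
We call $\rho$ an \emph{$m\times n$ state} if they equal $m$ and $n$, that is,
if $\rho(x\otimes Y)\ne0$ and $\rho(X\otimes y)\ne0$ for all nonzero $x,y$.

The \emph{partial transpose} is the linear operation given by
$(A\otimes B)^\Gamma=A\otimes B^T$. For every matrix $H$ on $X\otimes Y$,
\begin{equation}\label{eq:pt}
 (x'\otimes y')^*H(x\otimes y)
 =(x'\otimes\bar y)^*H^\Gamma(x\otimes\bar y').
\end{equation}
A state is \emph{PPT} if $\rho^\Gamma$ is also a state. The pair
\[
 (r,s)=(\rank\rho,\ \rank\rho^\Gamma)
\]
is then its \emph{birank}. Write $P(v)=vv^*$. A state is \emph{separable} if
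it is a sum of pure product states $P(x\otimes y)$, and \emph{entangled}
otherwise. Separable states, together with zero, form a closed cone. They are
PPT, because $P(x\otimes y)^\Gamma=P(x\otimes\bar y)$. Each term of a
separable decomposition of $\rho$ satisfies the range criterion of \cite{Ho}:
\begin{equation}\label{eq:range}
 x\otimes y\in\im\rho,\qquad x\otimes\bar y\in\im\rho^\Gamma.
\end{equation}
Since we may exchange the factors and replace $\rho$ by $\rho^\Gamma$, it is
enough to describe biranks for $m\le n$ and $r\le s$.

The classification of PPT states by birank goes back to \cite{SBL}. The
problem of finding all biranks, for PPT states and for separable states, is
stated by Kye and Osaka in \cite[Section II]{KO}. For $m=2$ it was solved in
\cite{CK} and \cite{CD12}; the second paper also treats entangled states.
For general $m$ it is known that $r\ge n$ \cite{HSTT}, and that $r=n$ forces
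separability and $s=n$ \cite{HLVC}. Entangled $3\times3$ PPT states of rank
four were described in \cite{CD11} and \cite{Sk}. The paper \cite{CD13}
studies the ranks $n+1$ and $m+n-2$, and \cite{LMS} gives numerical tables
for small $m,n$. Our main results are the following.

\begin{theorem}\label{th:birank}
Let $m\le n$ and $r\le s$. An $m\times n$ PPT state of birank $(r,s)$ exists
if and only if
\begin{equation}\label{eq:iff}
 n\le r,\qquad s\le mn,\qquad s-r\le(r-m)(r-n).
\end{equation}
In that case it can be chosen to be a sum of $s$ pure product states.
\end{theorem}

\begin{theorem}\label{th:ent}
Let $2\le m\le n$ and $r\le s$, and suppose that \eqref{eq:iff} holds.
An entangled $m\times n$ PPT state of birank $(r,s)$ exists if and only if
none of the following three cases occurs:
\begin{equation}\label{eq:excl}
 mn\le6;\qquad r=n;\qquad n\le m+1\ \text{ and }\ r=n+1<s.
\end{equation}
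\end{theorem}

For example, for $m=n=4$ and $r=4,5,6,7$ the largest possible values of $s$
are $4,6,10,16$. The only admissible pairs that force separability in this
dimension are $(4,4)$ and $(5,6)$.

The same inequalities govern states that are not PPT. We say that a Hermitian
matrix has \emph{inertia} $(p,q)$ if it has $p$ positive and $q$ negative
eigenvalues. It is \emph{block-positive} if its Hermitian form is nonnegative
on all vectors $x\otimes y$. Block-positive matrices with $q>0$ are called
\emph{entanglement witnesses}. By \eqref{eq:pt}, the partial transpose of a
state is block-positive. It has $q\le(m-1)(n-1)$ \cite{Ra}, and this value is
attained \cite{Jo}. The inertias of partial transposes were found for $m=2$
in \cite{SCZ}, where the problem is raised for $m,n\ge3$ and for general
witnesses. The case $m=n=3$ was settled in \cite{FCXS} and \cite{LYSC}; the
latter paper also treats matrices of order twelve.

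\begin{theorem}\label{th:inertia}
Let $m\le n$.
\begin{enumerate}
\item An $m\times n$ state whose partial transpose has inertia $(p,q)$ exists
if and only if
\begin{equation}\label{eq:inertia}
 n\le p,\qquad p+q\le mn,\qquad q\le(p-m)(p-n).
\end{equation}
\item A nonzero block-positive matrix on $\C^m\otimes\C^n$ of inertia $(p,q)$
exists if and only if $a+b-1\le p$ and $p+q\le ab$ for some positive integers
$a\le m$, $b\le n$. In that case it can be chosen to be the partial transpose
of a state.
\end{enumerate}
\end{theorem}

Biranks are of interest because each face of the cone of PPT states is
determined by the pair of subspaces $(\im\rho,\im\rho^\Gamma)$, where $\rho$
is an interior point of the face (see \cite{KO}). Theorem~\ref{th:birank}
lists the dimensions of these pairs. The finer question of which biranks
belong to edge states or to extreme states is not addressed here.

The hardest step is the last inequality in \eqref{eq:iff}. The matrices
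$\rho$ and $\rho^\Gamma$ define two rational maps of
$\PP^{m-1}\times\PP^{n-1}$, and we show that their images have the same
dimension (Proposition~\ref{prop:tau}), with no assumption on their base
loci.

\section{Construction of states with prescribed ranks}

The word ``generic'' always means outside a proper real algebraic subset.
In this section, coordinates are numbered from zero and
$e_{ij}=e_i\otimes e_j$.

\begin{lemma}\label{lem:extend}
Let $\sigma$ be an $a\times b$ state on $\C^a\otimes\C^b\subseteq X\otimes Y$,
and let $k\ge\max(m-a,n-b)$. For generic $x_l\in X$, $y_l\in Y$ and for
$\eps>0$, put
\[
 \rho=\sigma+\eps\sum_{l=1}^kP(x_l\otimes y_l).
\]
Then $\rho$ is an $m\times n$ state of rank $\min(mn,\rank\sigma+k)$. If
$\sigma^\Gamma$ has inertia $(p,q)$ and $p+q+k\le mn$, then $\rho^\Gamma$ has
inertia $(p+k,q)$. If $\sigma$ is entangled and $\eps$ is small, then $\rho$
is entangled.
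\end{lemma}
\begin{proof}
The $x_l$ span $X$ modulo $\C^a$, and the $y_l$ span $Y$ modulo $\C^b$. This
gives the local ranks. Product vectors span $X\otimes Y$, so generic product
vectors are independent modulo a given subspace as long as their number does
not exceed its codimension. Apply this to $\im\sigma$ and the vectors
$x_l\otimes y_l$, and to $\im\sigma^\Gamma$ and the vectors
$x_l\otimes\bar y_l$. The rank and the inertia follow from Sylvester's law.
The last assertion holds because the separable cone is closed.
\end{proof}

Suppose that $m\le n$ and $r\le s$ satisfy \eqref{eq:iff}. Set
\begin{equation}\label{eq:ab}
 a=\min(m,r-n+1),\qquad b=\min(n,r-m+1),\qquad d=s-r.
\end{equation}
Then $1\le a\le b$ and
\begin{equation}\label{eq:d}
 0\le d\le(a-1)(b-1).
\end{equation}
Indeed, for $r\le m+n-1$ the right-hand side equals $(r-m)(r-n)$, and for
larger $r$ it equals $(m-1)(n-1)\ge mn-r$. For every $a'\le a$, the number
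$k=r-(a'+b-1)$ is at least $\max(m-a',n-b)$. By Lemma~\ref{lem:extend}, it is
therefore enough to construct an $a'\times b$ PPT state of birank
\begin{equation}\label{eq:seed}
 (a'+b-1,\ a'+b-1+d)\qquad\text{for some }a'\le a.
\end{equation}

\begin{proposition}\label{prop:sep}
Every pair $r\le s$ satisfying \eqref{eq:iff} is the birank of an $m\times n$
state which is a sum of $s$ pure product states.
\end{proposition}
\begin{proof}
We use product vectors on a rational normal curve, as in \cite{Pa} and, for
$m=2$, in \cite{CD12}. For $t\in\C$, let
\[
 x(t)=(1,t,\ldots,t^{a-1})^T,\qquad y(t)=(1,t,\ldots,t^{b-1})^T.
\]
The coordinates of $x(t)\otimes y(t)$ are $t^{i+j}$, so these vectors span a
space of dimension $a+b-1$. The coordinates of $x(t)\otimes\overline{y(t)}$
are the independent functions $t^i\bar t^{\,j}$, so these vectors span
$\C^a\otimes\C^b$. By \eqref{eq:d}, we have $a+b-1+d\le ab$. Hence the sum of
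$P(x(t)\otimes y(t))$ over $a+b-1+d$ generic values of $t$ is an $a\times b$
state of birank \eqref{eq:seed} with $a'=a$. Lemma~\ref{lem:extend} adds
$r-(a+b-1)$ terms, which makes $s$ in all.
\end{proof}

\begin{proposition}\label{prop:ent}
Let $m\ge2$. If $r\le s$ satisfy \eqref{eq:iff} and none of the cases
\eqref{eq:excl} occurs, there is an entangled $m\times n$ PPT state of birank
$(r,s)$.
\end{proposition}
\begin{proof}
Let first $d=0$. There is an entangled $2\times4$ PPT state of birank $(5,5)$
\cite{Ho}, and an entangled $3\times3$ PPT state of birank $(4,4)$ \cite{BDM}.
If $m=2$, then $n\ge4$, and we apply Lemma~\ref{lem:extend} to the first
state with $k=r-5\ge n-4$. If $m\ge3$, we apply it to the second with
$k=r-4\ge n-3$.

Now let $d\ge1$. Since $r>n$, we have $a\ge2$. Suppose that $a=2$ and
$b\le3$. The inequality $b\le3$ means that $n\le3$ or $r\le m+2$, and either
implies $n\le m+1$. The equality $a=2$ means that $m=2$ or $r=n+1$. Both
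possibilities are excluded by \eqref{eq:excl}. Thus $a=b=3$ or $b\ge4$.

For nonzero real numbers $c_{ij}$, $0\le i<a'$, $0\le j<b$, consider
\begin{equation}\label{eq:family}
 \sigma=\sum_{\nu=0}^{a'+b-2}P(v_\nu),\qquad
 v_\nu=\sum_{i+j=\nu}c_{ij}e_{ij}.
\end{equation}
This state has rank $a'+b-1$, and its partial traces are positive definite
diagonal matrices. The matrix $\sigma^\Gamma$ splits into blocks according to
the value of $j-i$. Its entry joining $e_{ij}$ and $e_{i+l,j+l}$ is
$c_{i,j+l}\,c_{i+l,j}$.

\medskip
\emph{The case $a=b=3$.} Here $1\le d\le4$. Take $a'=3$ and
\[
 (c_{ij})=\begin{pmatrix}\gamma&1&-1\\1&\beta&1\\1&1&\gamma\end{pmatrix}.
\]
Besides two blocks $(1)$ of order one, $\sigma^\Gamma$ has the blocks
\[
 \begin{pmatrix}1&-\beta\\-\beta&1\end{pmatrix},\qquad
 \begin{pmatrix}1&\beta\\\beta&1\end{pmatrix},\qquad
 \begin{pmatrix}\gamma^2&1&-1\\1&\beta^2&1\\-1&1&\gamma^2\end{pmatrix}.
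\]
The Schur complement of the central entry shows that the last block is
positive definite for $\gamma^2>1+2\beta^{-2}$, and positive semidefinite of
rank two in the case of equality. So the values
\[
 (\beta^2,\gamma^2)=(1,3),\ (1,4),\ (\tfrac12,5),\ (\tfrac12,6)
\]
give PPT states of biranks $(5,6)$, $(5,7)$, $(5,8)$, $(5,9)$. If $\sigma$
were separable, its range would be spanned by product vectors. One of them
would have the form $x\otimes y=\sum z_\nu v_\nu$ with $z_2\ne0$. Then
$x_0y_2$, $x_1y_1$, $x_2y_0$ are nonzero, and so are all $x_i$, $y_j$,
$z_\nu$. The identity
\[
 (x_0y_1)(x_1y_2)(x_2y_0)=(x_1y_0)(x_2y_1)(x_0y_2)
\]
now reads $z_1z_2z_3=-z_1z_2z_3$, a contradiction.

\medskip
\emph{The case $b\ge4$.} Put
\[
 a'=1+\lceil d/(b-1)\rceil,\qquad \kappa=(a'-1)(b-1)-d.
\]
Then $2\le a'\le a$ and $0\le\kappa\le b-2$. To obtain \eqref{eq:seed}, we
need $\sigma^\Gamma$ to be positive semidefinite of corank $\kappa$. Let
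\[
 c_{ij}=\prod_{\mu<i,\ \nu<j}t_{\mu\nu}^{-1},\qquad
 t_{0\nu}=t_\nu\in(0,1],\qquad t_{\mu\nu}=\eps\quad(\mu\ge1),
\]
where $\eps>0$ is small. Divide the row and the column of $\sigma^\Gamma$
corresponding to $e_{ij}$ by $c_{ij}$. The diagonal entries become $1$, and
the entry joining $e_{ij}$ and $e_{i+l,j+l}$ becomes
\[
 \prod_{i\le\mu<i+l,\ \ j\le\nu<j+l}t_{\mu\nu}.
\]
Every off-diagonal entry is at most $\eps$, except for the entries $t_j$
joining $e_{0j}$ and $e_{1,j+1}$, $0\le j\le b-2$. The blocks without such an
entry are positive definite. The block containing $e_{0j}$ has the form
\[
 \begin{pmatrix}1&t_jw^T\\t_jw&K\end{pmatrix},\qquad
 K=I+O(\eps),\quad w=(1,O(\eps),\ldots,O(\eps))^T,
\]
where $K$ and $w$ do not depend on $t_0,\ldots,t_j$. Put
$\theta_j=(w^TK^{-1}w)^{-1/2}$. Then $\theta_j=1+O(\eps)$, and $\theta_j\le1$
by the Cauchy--Schwarz inequality, since $K$ has unit diagonal. The block is
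positive definite for $t_j<\theta_j$, and positive semidefinite of corank one
for $t_j=\theta_j$.

Fix a set $J\subseteq\{0,\ldots,b-2\}\setminus\{1\}$ of size $\kappa$, and
define $t_{b-2},\ldots,t_0$ in this order by
\[
 t_j=\theta_j\ \ (j\in J),\qquad t_1=\tfrac12,\qquad
 t_j=(1-\eps)\theta_j\ \ \text{otherwise}.
\]
Then $\sigma$ is PPT and has birank \eqref{eq:seed}.

To see that $\sigma$ is entangled, compress it to the span of the $e_{ij}$
with $i\le1$, $j\le3$. This operation preserves separability. As $\eps\to0$,
we have $(t_0,t_1,t_2)\to(1,\frac12,1)$, and the compression tends to
\[
 \sigma_0=P(e_{00})+P(e_{01}+e_{10})+P(e_{02}+e_{11})
          +P(e_{03}+2e_{12})+P(2e_{13}).
\]
It suffices to show that $\sigma_0$ is entangled. A separable decomposition
of $\sigma_0$ would contain a term $P(x\otimes y)$ with $x_0y_2\ne0$, say
with $x=(1,\lambda)^T$. The first condition in \eqref{eq:range} gives
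\[
 y_1=\lambda y_0,\qquad y_2=\lambda y_1,\qquad 2y_3=\lambda y_2.
\]
In particular, $y_0\ne0$. The blocks of $\sigma_0^\Gamma$ on $e_{00},e_{11}$
and on $e_{02},e_{13}$ are
$\bigl(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\bigr)$ and
$\bigl(\begin{smallmatrix}1&2\\2&4\end{smallmatrix}\bigr)$, so the second
condition gives
\[
 \lambda\bar y_1=\bar y_0,\qquad \lambda\bar y_3=2\bar y_2.
\]
These two equations force $|\lambda|=1$ and $|\lambda|=2$, respectively,
which is impossible.
\end{proof}

\begin{proposition}\label{prop:inertia}
If $m\le n$ and \eqref{eq:inertia} holds, there is an $m\times n$ state whose
partial transpose has inertia $(p,q)$.
\end{proposition}
\begin{proof}
The pair $(r,s)=(p,p+q)$ satisfies \eqref{eq:iff}. Define $a,b$ by
\eqref{eq:ab}, so that $q\le(a-1)(b-1)$. Split the basis $e_{ij}$ of
$\C^a\otimes\C^b$ into $a+b-1$ groups according to the value $\nu=i+j$, and
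let $v_\nu$ be the sum of the vectors in the $\nu$th group. There is a set
$J$ of $q$ basis vectors which contains no whole group. The matrix
\[
 C=2\sum_\nu P(v_\nu)-\sum_{e\in J}P(e)
\]
has positive diagonal entries. Its inertia is $(a+b-1,q)$, because the
vectors $v_\nu$ and $e\in J$ are independent.

Let $S$ be the diagonal matrix with $Se_{ij}=\eps^{-ij}e_{ij}$, and put
$\sigma=(SCS)^\Gamma$. The matrix $S^{-1}\sigma S^{-1}$ has the same diagonal
as $C$. Each of its other nonzero entries joins some $e_{ij}$ and
$e_{i+l,j+l}$, $l\ge1$, and equals an entry of $C$ multiplied by
$\eps^{l^2}$. Hence $\sigma$ is positive definite for small $\eps$, while
$\sigma^\Gamma=SCS$ has the inertia of $C$. It remains to apply
Lemma~\ref{lem:extend} with $k=p-(a+b-1)$.
\end{proof}

\section{Proof of nonexistence for the remaining pairs}

We shall use two known sufficient conditions for separability of an
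$m\times n$ PPT state $\rho$ with $m\le n$. The first is due to \cite{Wo} and
\cite{HHH}, and the second to \cite{HLVC}:
\begin{align}
 mn\le6\ &\Longrightarrow\ \rho\text{ is separable};\label{eq:small}\\
 \rank\rho=n\ &\Longrightarrow\ \rho\text{ is a sum of $n$ pure product
 states}.\label{eq:hlvc}
\end{align}
They are needed only for Theorem~\ref{th:ent}. We also use Hironaka's theorem
\cite{Hi} in the following form. Given finitely many nonzero ideal sheaves on
a smooth complex projective variety, there is a birational morphism from a
smooth projective variety on which they become the ideals of divisors whose
union has simple normal crossings.

For a nonzero bilinear map $f$ on $X\times Y$, let $W_f$ be the span of its
values. The image of the differential of $f$ at $(x,y)$ is
\[
 T_{x,y}=f(X,y)+f(x,Y).
\]
Set $\tau(f)=\max_{x,y}\dim T_{x,y}$. This is the dimension of the closure of
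the image of $f$. To a Hermitian matrix $H\ne0$ on $X\otimes Y$ we attach the
map
\[
 f_H(x,y)=|H|^{1/2}(x\otimes y),\qquad \dim W_{f_H}=\rank H.
\]

\begin{lemma}\label{lem:span}
Let $a=\max_y\dim f(X,y)$, $b=\max_x\dim f(x,Y)$ and $\tau=\tau(f)$. Then
\[
 \max(a,b)\le\tau\le a+b-1,\qquad \dim W_f\le\tau+(\tau-a)(\tau-b).
\]
\end{lemma}
\begin{proof}
Fix $(x,y)$ at which all three maxima are attained and $f(x,y)\ne0$, and put
$T=T_{x,y}$. Both summands of $T$ contain $f(x,y)$, which gives the first two
inequalities.

The differentials
\[
 A_{x',y'}(u,v)=f(u,y')+f(x',v)
\]
form a linear space of maps of rank at most $\tau$, and $A=A_{x,y}$ has rank
$\tau$. Every map $B$ in this space sends $\ker A$ into $\im A=T$. This is
the observation of Flanders \cite{Fl}: if $Az=0$ and $Bz\notin\im A$, then
$A+\eps B$ has rank greater than $\tau$ for small $\eps\ne0$.

The projections of $\ker A$ to $X$ and $Y$ are
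\[
 X_1=\{u:f(u,y)\in f(x,Y)\},\qquad Y_1=\{v:f(x,v)\in f(X,y)\}.
\]
Their codimensions are $\tau-b$ and $\tau-a$. Taking $B=A_{0,y'}$ and
$B=A_{x',0}$, we obtain $f(X_1,Y)\subseteq T$ and $f(X,Y_1)\subseteq T$.
Hence $W_f/T$ is a quotient of $(X/X_1)\otimes(Y/Y_1)$.
\end{proof}

For the partial transpose of a state, the numbers $a$ and $b$ are the local
ranks. To prove this, we pass to a polynomial kernel vector and then separate
the variables from their conjugates. The same two steps are applied to spaces
of Hermitian forms without a cyclic vector in \cite{AB}.

\begin{lemma}\label{lem:cyclic}
Let $\rho$ be an $m\times n$ state, not necessarily PPT, and let
$g=f_{\rho^\Gamma}$. Then $g(x,\cdot)$ and $g(\cdot,y)$ are injective for
generic $x$ and $y$. Consequently, $\tau=\tau(g)$ satisfies
\begin{equation}\label{eq:basic}
 \max(m,n)\le\tau,\qquad \rank\rho^\Gamma\le\tau+(\tau-m)(\tau-n).
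\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:pt} and the positivity of $\rho$, the equality $g(x,y)=0$
implies $\rho(x\otimes\bar y)=0$. Suppose that $g(x,\cdot)$ is never
injective. Then it has a kernel over the field of rational functions of $x$.
So there is a polynomial vector $y(x)=\sum_\alpha y_\alpha x^\alpha\ne0$ with
$g(x,y(x))=0$. It follows that
\[
 \sum_{i,\alpha}x_i\,\bar x^\alpha\,\rho(e_i\otimes\bar y_\alpha)=0
 \qquad\text{for all }x.
\]
The functions $x_i\bar x^\alpha$ are independent, so
$\rho(X\otimes\bar y_\alpha)=0$ for every $\alpha$. This contradicts the
assumption on the local ranks. The map $g(\cdot,y)$ is treated in the same
way. Now \eqref{eq:basic} is Lemma~\ref{lem:span} with $a=m$, $b=n$.
\end{proof}

The function $\tau+(\tau-m)(\tau-n)$ increases for $\tau\ge\max(m,n)$, so it
remains to bound $\tau$ from above. For the inertia this is short.

\begin{lemma}\label{lem:cone}
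If $H\ne0$ is block-positive of inertia $(p,q)$, then $\tau(f_H)\le p$.
\end{lemma}
\begin{proof}
Write $\im H=W_+\oplus W_-$ according to the signs of the eigenvalues.
Block-positivity means that $\|w_-\|\le\|w_+\|$ on the image of $f_H$, and
hence on its closure. The image is constructible, so its closure is an
algebraic cone. This cone meets $W_-$ only at the origin, and $W_-$ has
codimension $p$ in $\im H$. Therefore the dimension of the cone is at most
$p$.
\end{proof}

We turn to biranks. If $\rho$ is PPT, then by \eqref{eq:pt} the maps
$f=f_\rho$ and $g=f_{\rho^\Gamma}$ satisfy
\begin{equation}\label{eq:norm}
 \|f(x,y)\|=\|g(x,\bar y)\|\qquad\text{for all }x\in X,\ y\in Y.
\end{equation}
In the next three statements, $f$ and $g$ are arbitrary nonzero bilinear maps
with this property. Note that it is symmetric in $f$ and $g$. For separable
states, the following lemma appears in \cite{CD13}.

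\begin{lemma}\label{lem:zeros}
Every irreducible component of $\{f=0\}\subset X\times Y$ is a product of
linear subspaces of $X$ and $Y$.
\end{lemma}
\begin{proof}
Let $z\mapsto(x(z),y(z))$ be a holomorphic parametrization of an open piece
of the component by a ball. The function $g(x(z),\overline{y(z')})$ is
holomorphic in $z$, antiholomorphic in $z'$, and zero for $z=z'$. Hence it
vanishes identically, and so does $f(x(z),y(z'))$. Thus $f$ vanishes on the
linear space $\Span\{x(z)\}\times\Span\{y(z')\}$. This space contains the
component, and so coincides with it.
\end{proof}

Let $X_\alpha\times Y_\alpha$, $\alpha\in\Lambda$, be the components with
both factors nonzero. The set $\Lambda$ is finite and may be empty. The
corresponding components for $g$ are $X_\alpha\times\overline{Y_\alpha}$.
These subspaces determine the order of vanishing of $f$ along every arc.

\begin{lemma}\label{lem:order}
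Let $x(t)=\sum x^{(i)}t^i$ and $y(t)=\sum y^{(j)}t^j$ be germs of holomorphic
curves with $x(0)\ne0$ and $y(0)\ne0$. Let $u_\alpha$ be the order of $x(t)$
modulo $X_\alpha$, and $v_\alpha$ the order of $y(t)$ modulo $Y_\alpha$. Then
\begin{equation}\label{eq:order}
 \ord_t f(x(t),y(t))=\min_{I\subseteq\Lambda}
 \Bigl(\max_{\alpha\in I}u_\alpha+\max_{\beta\in\Lambda\setminus I}v_\beta\Bigr),
\end{equation}
where a maximum over the empty set is zero.
\end{lemma}
\begin{proof}
By \eqref{eq:norm}, the vector $f(x(t),y(t))$ has the same norm as
\[
 \sum_{i,j}g\bigl(x^{(i)},\overline{y^{(j)}}\bigr)\,t^i\bar t^{\,j}.
\]
Distinct terms of this series cannot cancel: it is $O(|t|^k)$ exactly when
all coefficients with $i+j<k$ vanish. Using \eqref{eq:norm} again, we obtain
\[
 \ord_t f(x(t),y(t))=\min\{i+j:f(x^{(i)},y^{(j)})\ne0\}.
\]
Equivalently, the order is the least $i+j$ such that $f$ does not vanish
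identically on
\[
 \Span(x^{(0)},\ldots,x^{(i)})\times\Span(y^{(0)},\ldots,y^{(j)}).
\]
This product is irreducible, and both factors are nonzero. So $f$ vanishes on
it if and only if it lies in some $X_\alpha\times Y_\alpha$, that is,
$i<u_\alpha$ and $j<v_\alpha$ for some $\alpha$. We are therefore minimizing
$i+j$ under the condition that each $\alpha$ satisfies $i\ge u_\alpha$ or
$j\ge v_\alpha$. This gives \eqref{eq:order}.
\end{proof}

\begin{proposition}\label{prop:tau}
If \eqref{eq:norm} holds, then $\tau(f)=\tau(g)$.
\end{proposition}

We shall resolve the base loci of $f$ and $g$ in parallel and compare
intersection numbers. The blow-ups are chosen as in Goward's principalization
of monomial ideals \cite{Go}. That intersection numbers of monomial ideals
depend only on the exponents and on the classes of the divisors is also the
content of \cite{Al}. We prove the facts that we need.

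\begin{proof}
\emph{Step 1: reduction.} By symmetry, it suffices to prove
$\tau(g)\ge\tau(f)$. Choose $(x,y)$ with $\dim T_{x,y}=\tau(f)$ and
$f(x,y)\ne0$. Complete $f(x,y)$ to a basis of $T_{x,y}$ by vectors of the
form $f(x_i,y)$ and $f(x,y_j)$. Let $X'$ be spanned by $x$ and the $x_i$, and
$Y'$ by $y$ and the $y_j$. The restriction of $f$ to $X'\times Y'$ has
\[
 \tau=\tau(f)=\dim X'+\dim Y'-1.
\]
Restrict $g$ to $X'\times\overline{Y'}$. This does not increase $\tau(g)$,
and \eqref{eq:norm} still holds in conjugate bases of $Y'$ and
$\overline{Y'}$.

We may thus assume that $\tau(f)=m+n-1$. This says that the rational map
defined by $f$ on $\PP(X)\times\PP(Y)$ is generically finite onto its image,
and we must prove the same for $g$. Put $N=m+n-2$. The case $N=0$ is trivial,
so let $N\ge1$. The subspaces $X_\alpha$ and $Y_\alpha$ are proper, since
otherwise Lemma~\ref{lem:span} would give $\tau(f)\le m+n-2$.

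\medskip
\emph{Step 2: two models.} By Hironaka's theorem, choose a birational
morphism $\widetilde X\to\PP(X)$ which turns the ideals of the
$\PP(X_\alpha)$ into the ideals of divisors $A_\alpha$ whose union has simple
normal crossings. Choose $\widetilde Y\to\PP(Y)$ and divisors $B_\alpha$ in
the same way. Let $\widetilde Y'$ be $\widetilde Y$ with the conjugate
complex structure. Composing with $y\mapsto\bar y$, we obtain a morphism
$\widetilde Y'\to\PP(Y)$ which does the same for the
$\PP(\overline{Y_\alpha})$, with the same multiplicities. Set
\[
 M=\widetilde X\times\widetilde Y,\qquad M'=\widetilde X\times\widetilde Y'.
\]
Let $h$ be the pullback to $M$ of the class of $\mathcal O(1,1)$. Let $E_i$
be the components of the pullbacks of all $A_\alpha$ and $B_\alpha$; we call
their union the boundary. Define $h'$ and $E_i'$ on $M'$ likewise. The two
models have the following properties.
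\begin{enumerate}
\item[(i)] A collection of the $E_i$ has a common point if and only if the
corresponding collection of the $E_i'$ does.
\item[(ii)] The pullbacks of $A_\alpha$ and $B_\alpha$ have the same
coefficients in the $E_i$ as their counterparts have in the $E_i'$.
\item[(iii)] Every monomial of degree $N$ in $h,E_i$ has the same
intersection number as the corresponding monomial in $h',E_i'$.
\end{enumerate}
The first two are clear. For the third, such a number is either zero or a
product of intersection numbers on the two factors. Conjugation preserves the
numbers on $\widetilde Y$: it changes the sign of each first Chern class and
multiplies the orientation by $(-1)^{n-1}$.

\medskip
\emph{Step 3: blow-ups.} Suppose that $E_1\cap E_2\ne\emptyset$. Let $\pi$ be
the blow-up of $M$ along $E_1\cap E_2$, and blow up $M'$ along
$E_1'\cap E_2'$. The new boundary consists of the exceptional divisor $E_0$,
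which may be disconnected, and of the strict transforms
\[
 \pi^*E_1-E_0,\qquad \pi^*E_2-E_0,\qquad \pi^*E_i\quad(i\ne1,2).
\]
These are again smooth divisors with normal crossings. We claim that
(i)--(iii) are preserved.

For (ii) this follows from the displayed formulas. The strict transforms of
$E_1$ and $E_2$ are disjoint. If an index set $I$ does not contain both $1$
and $2$, the strict transforms indexed by $I$ have a common point exactly
when the $E_i$, $i\in I$, do. They have a common point on $E_0$ exactly when
the $E_i$, $i\in I\cup\{1,2\}$, have one. This proves (i). Finally, the
relation
\[
 (\pi^*E_1-E_0)(\pi^*E_2-E_0)=0
\]
reduces every monomial of degree $N$ to the form $\pi^*U+E_0\cdot\pi^*V$.
Here $U,V$ are polynomials in the old classes, and they are the same for both
models. Since $\pi_*E_0=0$, the intersection number equals that of $U$. This
proves (iii).

Now consider a divisor $\sum c_iE_i$ with integer coefficients. Call a pair
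$(i,j)$ \emph{mixed} if $E_i\cap E_j\ne\emptyset$ and $c_i>0>c_j$, and call
$c_i-c_j$ its weight. Blow up a mixed pair of maximal weight, say $(1,2)$,
and pull back the divisor. The pair $(1,2)$ disappears, and $E_0$ receives
the coefficient $c_0=c_1+c_2$, with $c_2<c_0<c_1$. If $(0,j)$ is mixed, then
$(1,j)$ was mixed and had greater weight. If $(i,0)$ is mixed, the same holds
for $(i,2)$. So the number of mixed pairs of the old maximal weight drops, and
no greater weight appears. After finitely many steps there are no mixed pairs,
and further blow-ups create none.

Apply this procedure in turn to the differences of all pairs of divisors in
the finite family
\begin{equation}\label{eq:fam}
 0,\qquad A_\alpha,\qquad B_\beta,\qquad A_\alpha+B_\beta
 \qquad(\alpha,\beta\in\Lambda).
\end{equation}
By (i) and (ii), the same sequence of blow-ups serves for both models. We
keep the notation $M,M'$ for the resulting varieties. Near each of their
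points, any two divisors of the family \eqref{eq:fam} are comparable.

\medskip
\emph{Step 4: comparison.} Define a divisor on $M$ by
\[
 D=\min_{I\subseteq\Lambda}
 \Bigl(\max_{\alpha\in I}A_\alpha+\max_{\beta\in\Lambda\setminus I}B_\beta\Bigr),
\]
where minima and maxima are taken coefficient by coefficient. This is a
minimum of maxima of members of \eqref{eq:fam}. These members are totally
ordered near each point, so the minima and maxima commute with taking the
order along an arc. Choose local holomorphic lifts $x,y$ of the maps from $M$
to $\PP(X)$ and $\PP(Y)$. The orders of $A_\alpha$ and $B_\beta$ along an arc
are the numbers $u_\alpha$ and $v_\beta$ of Lemma~\ref{lem:order}. Hence
\[
 \ord f(x,y)=\ord D
\]
along every arc in $M$ not contained in the boundary.

Let $\delta$ be a local equation of $D$. Arcs transversal to the boundary at
its general points show that $f(x,y)/\delta$ is holomorphic. It has no zeros,
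since through every point there is an arc not contained in the boundary. Thus
$f$ defines a morphism $M\to\PP(W_f)$, under which the hyperplane class pulls
back to $h-D$. This morphism is generically finite onto its image if and only
if $(h-D)^N>0$.

The same argument applies to $g$ and the corresponding divisor $D'$ on $M'$.
By (ii), the divisors $D$ and $D'$ have the same coefficients. So (iii) gives
\[
 (h'-D')^N=(h-D)^N>0,
\]
and $\tau(g)=m+n-1$.
\end{proof}

For an $m\times n$ PPT state of birank $(r,s)$ we now have
$\tau(f_{\rho^\Gamma})=\tau(f_\rho)\le r$. Together with \eqref{eq:basic},
this yields
\begin{equation}\label{eq:main}
 \max(m,n)\le r,\qquad s\le r+(r-m)(r-n),
\end{equation}
whichever of $m,n$ is larger. It remains to treat the third case in
\eqref{eq:excl}. There we split off pure product states one at a time, a
reduction also used for states of rank $n+1$ in \cite{CD12} and \cite{CD13}.

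\begin{lemma}\label{lem:exceptional}
Let $m\le n\le m+1$. Every $m\times n$ PPT state $\rho$ of birank $(n+1,s)$
with $s>n+1$ is separable.
\end{lemma}
\begin{proof}
We use induction on $n$. If $m\le2$, then \eqref{eq:small} applies, so let
$m\ge3$. Put $f=f_\rho$ and $g=f_{\rho^\Gamma}$. We first show that one of
the subspaces $X_\alpha$ is a hyperplane. They are all proper, by the
assumption on the local ranks.

Fix a generic $x$. By Lemma~\ref{lem:cyclic}, $\dim g(x,Y)=n$. For $u\in X$,
consider the map
\[
 G_u:Y\to W_g/g(x,Y),\qquad G_uy=g(u,y)\bmod g(x,Y).
\]
By Proposition~\ref{prop:tau}, $\tau(g)\le n+1$. So for each $y$ the vectors
$G_uy$, $u\in X$, span at most a line. On the other hand, the images of the
$G_u$ together span a space of dimension $s-n\ge2$. Two maps of rank one with
distinct images take independent values at a generic $y$. Hence one of the
$G_u$, say $G$, has rank at least two.

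Choose two independent coordinate forms $l_1,l_2$ of $G$, and let $l_1',l_2'$
be the corresponding coordinates of another $G_u$. Then $l_1l_2'=l_2l_1'$,
whence $l_1'=\lambda l_1$ for a constant $\lambda$. The identity
$l_1(y)G_uy=l_1'(y)Gy$ now gives $G_u=\lambda G$. Therefore
\[
 X(x)=\{u\in X:g(u,Y)\subseteq g(x,Y)\}
\]
is a hyperplane, and it contains $x$.

The compression of $\rho^\Gamma$ to $X(x)\otimes Y$ is an $(m-1)\times n$ PPT
state of rank $n$. By \eqref{eq:hlvc},
\[
 \|g(u,y)\|^2=\sum_{i=1}^n|\xi_i(u)|^2|\eta_i(y)|^2,\qquad u\in X(x),
\]
where the $\eta_i$ form a basis of $Y^*$ and the $\xi_i$ span $X(x)^*$. Since
$m-1\ge2$, we may assume that $\xi_1,\xi_2$ are independent. If $y_i$ is the
basis dual to $\eta_i$, then $g(\ker\xi_i,y_i)=0$. Hence the nonzero spaces
$\ker\xi_1$ and $\ker\xi_2$, of dimension $m-2$, lie in some $X_\alpha$ and
$X_\beta$. If no $X_\alpha$ were a hyperplane, both inclusions would be
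equalities, and we would have $X(x)=X_\alpha+X_\beta$. A generic $x$ would
then lie in one of finitely many hyperplanes, which is absurd.

Thus there are a nonzero linear form $\xi$ on $X$ and a vector $y_0\ne0$ such
that $\rho(\ker\xi\otimes y_0)=0$ and
$\rho^\Gamma(\ker\xi\otimes\bar y_0)=0$. By \eqref{eq:pt}, the expression
$(x'\otimes y_0)^*\rho(x\otimes y)$ vanishes whenever $\xi(x')=0$ or
$\xi(x)=0$. Therefore
\[
 (x'\otimes y_0)^*\rho(x\otimes y)=\overline{\xi(x')}\,\xi(x)\,\eta(y)
\]
for a linear form $\eta$, and $\eta(y_0)>0$ because $\rho(X\otimes y_0)\ne0$.
An invertible change of coordinates in $Y$ preserves the ranks, the PPT
property and separability. So we may assume that the decomposition
$Y=\C y_0\oplus\ker\eta$ is a decomposition into coordinate subspaces. Then
$\rho$ is the direct sum of a pure product state on $X\otimes y_0$ and a PPT
state $\rho'$ on $X\otimes\ker\eta$.

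The state $\rho'$ has birank $(n,s-1)$ and local ranks $m'\ge m-1$ and
$n'=n-1$. Since $s-1>n$, inequality \eqref{eq:main} for $\rho'$ gives
$m'<n$. Hence $m'\le n'\le m'+1$, and the birank of $\rho'$ is $(n'+1,s-1)$
with $s-1>n'+1$. By induction, $\rho'$ is separable, and so is $\rho$.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems~\ref{th:birank},
\ref{th:ent} and~\ref{th:inertia}]
The necessity of \eqref{eq:iff} follows from \eqref{eq:main} and the obvious
bound $s\le mn$. Its sufficiency is Proposition~\ref{prop:sep}. This proves
Theorem~\ref{th:birank}.

In the three cases \eqref{eq:excl}, every PPT state is separable by
\eqref{eq:small}, \eqref{eq:hlvc} and Lemma~\ref{lem:exceptional},
respectively. In all other cases, Proposition~\ref{prop:ent} gives an
entangled state. This proves Theorem~\ref{th:ent}.

Let $\rho$ be an $m\times n$ state, and let $\rho^\Gamma$ have inertia
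$(p,q)$. By Lemma~\ref{lem:cone}, we have $\tau(f_{\rho^\Gamma})\le p$. Then
\eqref{eq:basic} gives $n\le p$ and $p+q\le p+(p-m)(p-n)$. Together with
Proposition~\ref{prop:inertia}, this proves the first part of
Theorem~\ref{th:inertia}.

Finally, let $H\ne0$ be block-positive of inertia $(p,q)$, and let
$a_0,b,\tau$ be the three numbers of Lemma~\ref{lem:span} for $f_H$. Put
$a=\tau-b+1$. Then $1\le a\le a_0\le m$ and $b\le n$, and
Lemma~\ref{lem:cone} gives $a+b-1=\tau\le p$. Since $\tau-a_0\le b-1$,
\[
 p+q\le\tau+(\tau-a_0)(\tau-b)\le a+b-1+(b-1)(a-1)=ab.
\]
Conversely, suppose that $a+b-1\le p$ and $p+q\le ab$. Then $p\ge\max(a,b)$
and $q\le(a-1)(b-1)\le(p-b)(p-a)$. By the first part, with the factors
exchanged if $a>b$, there is an $a\times b$ state whose partial transpose has
inertia $(p,q)$. Extending it by zero to $X\otimes Y$ finishes the proof.
\end{proof}

\end{document}
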